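# Minimax Wasserstein rates for Bayesian networks on arbitrary directed acyclic graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bartl and Eckstein obtained fast Wasserstein rates for Bayesian networks without colliders whose forward and backward kernels are Lipschitz in total variation. We remove the collider assumption and both backward assumptions, and we determine the minimax exponent for every graph and all node dimensions. For scalar nodes the exponent is strictly better than theirs, even on their class. For Wasserstein-Lipschitz kernels we also remove the collider assumption, prove the lower bound they left open, and find the exact rate $n^{-(K-1)/(3K-4)}$ for scalar Markov chains of length $K\ge3$.

## 1. Introduction

### Setting

Let $G$ be a topologically sorted directed acyclic graph (DAG) on $\{1,\dots,K\}$. Node $k$ takes values in $[0,1]^{d_k}$, and its parents have total dimension $p_k=\sum_{j\in\mathrm{pa}(k)}d_j$. We use the sup norm, and $W$ is the 1-Wasserstein distance. Consider laws
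$$\mu(dx)=\prod_{k=1}^K P_k(x_{\mathrm{pa}(k)},dx_k).$$
Fix $L>0$ and define three classes $\mathcal Q_{\rm bi}\subset\mathcal Q_{\rm TV}\subset\mathcal Q_W$.

- $\mathcal Q_W$: every map $u\mapsto P_k(u)$ is $L$-Lipschitz in $W$.
- $\mathcal Q_{\rm TV}$: every such map is $L$-Lipschitz in total variation.
- $\mathcal Q_{\rm bi}$: in addition, for every $k$, two backward kernels are $L$-Lipschitz in total variation. They are the law of $X_{\{1,\dots,k-1\}\setminus \mathrm{pa}(k)}$ given $X_{\mathrm{pa}(k)}$, and the law of $X_{\mathrm{pa}(k)}$ given $X_k$.

The minimax risk from $n\geq 2$ i.i.d. samples is $R_n(\mathcal Q)=\inf_{\hat\mu}\sup_{\mu\in\mathcal Q}\mathbb E\,W(\hat\mu,\mu)$. Put
$$D=\max_k(p_k+d_k),\qquad d_{\rm loc}=\max_k(p_k+\max\{2,d_k\}),\qquad d_{\max}=\max_k\max\{2,d_k\}.$$
Thus $d_{\rm loc}\in\{D,D+1\}$. Constants $c,C>0$ depend only on $G$, $L$ and the dimensions.

### Known results

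Call $G$ *collider-free* if every parent set is fully connected. For such graphs, the main theorem of Bartl and Eckstein [2, Theorem 1.5] is
$$R_n(\mathcal Q_{\rm bi})\le C\log n\,\big(n^{-2/(2+d_{\rm loc})}+n^{-1/d_{\max}}\big).\tag{BE}$$
Their logarithm is absent if no $d_k$ equals 2. They show that the exponent is sharp if $d_{\rm loc}=D$ and $L\ge2$. Other graphs must first be made collider-free by adding edges, which can increase $d_{\rm loc}$ without bound.

For collider-free graphs they also prove $R_n(\mathcal Q_W)\le C\log n\cdot n^{-1/d_{\rm loc}}$, extending the Markov chain bound of [1]. They leave its sharpness open, even for the graph $1\to2$ with $d_1=d_2=3$. I know of no later improvement of either bound.

Park, Moon and Kim [7] recently found the minimax rates for a single Wasserstein-Hölder kernel under integrated conditional loss. That loss is stronger than the distance between joint laws, so their lower bounds do not apply here. Inequalities between global and local discrepancies in Bayesian networks appear in [4, 6].

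### New results

Let
$$\beta=\max\{1+D/2,\ d_{\max}\},\qquad\text{so that}\qquad n^{-1/\beta}\asymp n^{-2/(2+D)}+n^{-1/d_{\max}}.$$
Two borderline types of node affect the logarithms. Node $k$ has *type I* if $(p_k,d_k)=(\beta-2,\beta)$, and *type II* if $(p_k,d_k)=(2\beta-3,1)$.

**Theorem 1.** For every DAG and all node dimensions,
$$c\,n^{-1/\beta}\le R_n(\mathcal Q_{\rm bi})\le R_n(\mathcal Q_{\rm TV})\le C(\log n)^\kappa\, n^{-1/\beta}.$$
Here $\kappa=0$ if neither type occurs, $\kappa=1$ if only type I occurs, and $\kappa=2K$ otherwise.

If type II occurs, then $d_{\rm loc}=2\beta-1$, and Theorem 1 beats (BE) by a power of $n$. So Theorem 1 always implies (BE), with no condition on the graph and no backward conditions.

On the class of [2] we obtain the risk up to constants.

**Theorem 2.** For every DAG with $D\ge3$, we have $R_n(\mathcal Q_{\rm bi})\asymp n^{-2/(2+D)}+n^{-1/d_{\max}}$.

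**Theorem 3.** (a) For every DAG,
$$c\,n^{-1/D}\le R_n(\mathcal Q_W)\le C\ell_n\, n^{-1/d_{\rm loc}},$$
where $\ell_n=\log n$ if $d_{\rm loc}$ is attained at a node with $d_k=2$, and $\ell_n=1$ otherwise. In particular, the exponent is sharp whenever $d_{\rm loc}=D$.

(b) For the chain $1\to\dots\to K$ with $K\ge3$ and all $d_k=1$,
$$R_n(\mathcal Q_W)\asymp n^{-(K-1)/(3K-4)}.$$

The table compares rates up to logarithms. Every rate in the last column is optimal.

| Model | Bound from [2] | This paper |
|---|---|---|
| Scalar chain or tree, TV | $n^{-2/5}$ | $n^{-1/2}$ |
| $r\times r$ grid directed right and down, $d_k=2$, TV | $n^{-1/(r+2)}$ at best | $n^{-1/4}$ |
| Scalar chain with $K=3$, Wasserstein | $n^{-1/3}$ | $n^{-2/5}$ |

For the second row, note that the grid has treewidth $r$, so every collider-free supergraph has a node with at least $r$ parents.

The estimators for Theorems 1 and 2 use $L$. We do not claim that the estimator for Theorem 1 is computationally efficient, or that positive values of $\kappa$ are optimal. The exponent for $\mathcal Q_W$ on general graphs with $d_{\rm loc}=D+1$ remains open.

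### Idea of the proof

Without backward regularity, the conditional law of the earlier nodes given the parents of $k$ can be rough. We show that forward regularity nevertheless forces these conditional laws to lie close, on average, to low-dimensional linear spaces. This uses a sparse-grid expansion in the spirit of Smolyak [9]. The lowest-dimensional part is estimated by the minimum-distance method of Yatracos [12]. Each further part is estimated by transporting the already estimated parent law onto fresh data, at a resolution adapted to the mass of that part.

## 2. Tools

We may assume that $n$ is large. All minimizers are chosen measurably.

Let $x^{[t]}$ be the lower corner of the dyadic cube of side $2^{-t}$ containing $x$. For a signed measure $\xi$, let $\xi^{[t]}$ be its image under this rounding, and let $\|\xi\|_1$ be the total mass of $|\xi|$. Total variation distance is $\frac12\|\cdot\|_1$, and "dist" refers to $\|\cdot\|_1$.

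Telescoping a Lipschitz function along $x^{[0]},x^{[1]},\dots$ gives the standard bound (compare [11])
$$W(\alpha,\alpha')\le\sum_{t\ge1}2^{-t}\|(\alpha-\alpha')^{[t]}\|_1.\tag{1}$$
The sum can be stopped at $l$ if both measures live on the level-$l$ grid. If $\xi$ is the centred empirical measure of $N$ independent points in a set of size $M$, Cauchy–Schwarz gives
$$\mathbb E\|\xi\|_1\le\min\{2,\sqrt{M/N}\}.\tag{2}$$

Let $J=\lceil\log_2n\rceil$. For signed measures on the level-$J$ grid, put
$$\|\xi\|_*=\sum_{t=0}^J2^{-t}\|\xi^{[t]}\|_1\le2\|\xi\|_1.$$
This norm dominates $W$ and does not increase under marginalization.

Call a Markov kernel $Q$ between level-$J$ grids *admissible* if $\|Q(u)-Q(u')\|_1\le2L\|u-u'\|$. The admissible kernels form a compact set. Write
$$Q=\sum_{l=0}^JQ^l,\qquad Q^0(u)=Q(0),\qquad Q^l(u)=Q(u^{[l]})-Q(u^{[l-1]}).\tag{3}$$
Then $Q^l(u)$ depends only on $u^{[l]}$, and $\|Q^l(u)\|_1\le C2^{-l}$. We write $\xi\otimes Q$ for the joint measure obtained by appending the output of $Q$, whose input is a specified set of coordinates of $\xi$.

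**Lemma 4.** If $Q$ is admissible, then $\|\xi\otimes Q\|_*\le C\|\xi\|_*$ for every signed measure $\xi$.

*Proof.* We have $\|(\xi\otimes Q^l)^{[t]}\|_1\le C2^{-l}\|\xi^{[\max(t,l)]}\|_1$. Multiply by $2^{-t}$, sum over $t$ and $l$, and use $\sum_{\max(t,l)=j}2^{-t-l}\le4\cdot2^{-j}$. ∎

**Lemma 5.** Let $\lambda_N$ be the empirical measure of $N$ samples from a law $\lambda$ on a finite set. Let $V$ be a fixed linear space of signed measures on that set, and let $\zeta$ be a signed measure that may depend on the data. There is an estimator $\hat\xi$, computed from $\lambda_N,V,\zeta$, such that for every $\xi$,
$$\mathbb E\|\hat\xi-\xi\|_1\le C\Big(\mathbb E\operatorname{dist}(\xi,\zeta+V)+\sqrt{\dim V/N}+\|\xi-\lambda\|_1\Big).$$

*Proof.* Put $[\eta]=\max_{v\in V}|\eta(\{v>0\})|$. Then $[\eta]\le\|\eta\|_1$ for all $\eta$, and $\|v\|_1\le2[v]$ for $v\in V$. The sets $\{v>0\}$ have VC dimension at most $\dim V$. The VC inequality therefore gives $\mathbb E[\lambda_N-\lambda]\le C\sqrt{\dim V/N}$; see [5, Chapters 3–4].

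Let $\hat\xi$ minimize $[\,\cdot-\lambda_N]$ over $\zeta+V$. For any $\xi'\in\zeta+V$,
$$\|\hat\xi-\xi'\|_1\le2[\hat\xi-\xi']\le4[\xi'-\lambda_N]\le4\|\xi'-\xi\|_1+4\|\xi-\lambda\|_1+4[\lambda-\lambda_N].$$
Take $\xi'$ nearest to $\xi$. ∎

## 3. The upper bound in Theorem 1

Put
$$\varepsilon=n^{-1/\beta}=2^{-T},\qquad\gamma=\beta-2\ge0,\qquad q=2\gamma+1.$$
Then $T\le J/2$, and for every node $j$,
$$n^{-1/2}=\varepsilon\,2^{-\gamma T/2},\qquad p_j+d_j-2\le2\gamma,\qquad d_j\le\beta,\qquad p_j\le q.\tag{4}$$

### 3.1 Reduction to one node

Let $\lambda_{1:k}$ be the law of $(X_1,\dots,X_k)^{[J]}$. Split the sample into $K$ batches of size $N=\lfloor n/K\rfloor$. We construct admissible kernels $\hat P_1,\dots,\hat P_K$ in order, using a fresh batch for each, and output their product.

Fix $k$ and condition on the earlier batches. Write $p=p_k$, $m=d_k$, $P=P_k$, and
$$Z=(X_1,\dots,X_{k-1}),\qquad U=X_{\mathrm{pa}(k)},\qquad Y=X_k,$$
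$$\nu=\prod_{j<k}\hat P_j,\qquad\Delta=\|\nu-\lambda_{1:k-1}\|_*.$$
For $k=1$ we have $\Delta=0$. Let $\nu_U$ be the parent marginal of $\nu$.

The kernel $\bar P(u)=P(u)^{[J]}$, restricted to the grid, is admissible. It satisfies $\|\lambda_{1:k}-\lambda_{1:k-1}\otimes\bar P\|_1\le2L/n$. By Lemma 4,
$$\|\nu\otimes\bar P-\lambda_{1:k}\|_*\le C(\Delta+1/n).\tag{5}$$

**Proposition 6.** There are estimators $\hat\xi_t$ of $\xi_t=(\nu\otimes\bar P)^{[t]}$ with
$$\sum_{t=0}^J2^{-t}\,\mathbb E\|\hat\xi_t-\xi_t\|_1\le C(\Delta+J^\kappa\varepsilon).$$

Given this, let $\hat P_k$ minimize $\sum_t2^{-t}\|(\nu\otimes Q)^{[t]}-\hat\xi_t\|_1$ over admissible $Q$. Since $\bar P$ is a competitor, the triangle inequality and (5) give
$$\mathbb E\|\nu\otimes\hat P_k-\lambda_{1:k}\|_*\le C(\Delta+J^\kappa\varepsilon).$$
Induction on $k$, together with $W(\lambda_{1:K},\mu)\le1/n$, proves the upper bound in Theorem 1. It remains to prove Proposition 6.

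### 3.2 Backward kernels are nearly low-dimensional

Fix $t\le J$. For $u$ in the support of $\nu_U$, let $v_u$ be the conditional law under $\nu$ of $Z^{[t]}$ given $U=u$. Put $w_s=(1+s)^K$.

**Lemma 7.** There are linear spaces $V_0\subset\dots\subset V_{KJ}$, determined by $\hat P_1,\dots,\hat P_{k-1}$, such that $V_{KJ}$ contains every $v_u$ and
$$\dim V_s\le w_s2^{pt+qs},\qquad\sum_u\nu_U(u)\operatorname{dist}(v_u,V_s)\le Cw_s2^{-s}.$$

*Proof.* Expand each kernel by (3):
$$\nu=\sum_{\mathbf l}\nu_{\mathbf l},\qquad\nu_{\mathbf l}=\prod_{j<k}\hat P_j^{\,l_j}.$$
Write $|\mathbf l|=\sum_jl_j$. Summing out the variables in reverse order gives $\|\nu_{\mathbf l}\|_1\le C2^{-|\mathbf l|}$. Moreover,
$$\hat P_j^{\,l}(x_{\mathrm{pa}(j)},x_j)=\sum_z\hat P_j^{\,l}(z,x_j)\prod_{i\in\mathrm{pa}(j)}\mathbf 1\{x_i^{[l]}=z_i\},$$
where $z$ ranges over $2^{p_jl}\le2^{ql}$ grid points. Each summand is a product of functions of single nodes. Hence $\nu_{\mathbf l}$ is a sum of at most $2^{q|\mathbf l|}$ signed product measures $\alpha\otimes\alpha'$, with $\alpha$ on the parents of $k$ and $\alpha'$ on the other earlier nodes.

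Restricting such a product to $\{U=u\}$ and rounding to level $t$ gives $\alpha(u)\,\delta_{u^{[t]}}\otimes(\alpha')^{[t]}$. As $u$ varies, these vectors span at most $2^{pt}$ dimensions.

Let $V_s$ be the span of all these vectors for $|\mathbf l|\le s$. There are at most $w_s$ such multi-indices, which proves the dimension bound. The same restriction and rounding, applied to $\nu$, gives $\nu_U(u)v_u$. Therefore
$$\sum_u\nu_U(u)\operatorname{dist}(v_u,V_s)\le\sum_{|\mathbf l|>s}\|\nu_{\mathbf l}\|_1\le Cw_s2^{-s}.$$
The middle sum is empty for $s=KJ$. ∎

### 3.3 Estimation by matching

The next lemma is useful because its variance term is proportional to the mass $\sigma$.

**Lemma 8.** Let $g$ be a known function on the support of $\nu_U$, with values in a linear space $V$ of signed measures on a finite set. Suppose $\|g(u)\|_1\le2$ and $\sum_u\nu_U(u)\|g(u)\|_1\le\sigma$. Put
$$\theta=\sum_u\nu_U(u)\,g(u)\otimes P(u)^{[t]}.$$
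For each $l\le J$ there is an estimator $\hat\theta$ with
$$\mathbb E\|\hat\theta-\theta\|_1\le C\Big(\sigma2^{-l}+\eta_l+\sqrt{\sigma\,2^{mt}\min\{\dim V,2^{pl}\}/n}\Big),$$
where $\eta_l=\Delta+J\,2^{l(p-2)_+/2}n^{-1/2}$.

*Proof.* Let $(U_i,Y_i)_{i\le N}$ be the fresh batch, and set $\bar g(z)=\mathbb E_\nu[g(U)\mid U^{[l]}=z]$. Let $\pi(z,i)$ be an optimal coupling of $\nu_U^{[l]}$ with the uniform law on $\{1,\dots,N\}$, for the cost $\|z-U_i^{[l]}\|$. By (1) and (2), its expected cost is at most
$$\Delta+\sum_{j=1}^l2^{-j}\sqrt{2^{pj}/N}\le C\eta_l.$$
Define
$$h_i=N\sum_z\pi(z,i)\bar g(z),\qquad\hat\theta=\frac1N\sum_ih_i\otimes\delta_{Y_i^{[t]}}.$$
Condition on $U_1,\dots,U_N$. The $h_i$ are then fixed, and the $Y_i$ are independent with laws $P(U_i)$.

*Bias.* The conditional mean of $\hat\theta$ is $\sum_{z,i}\pi(z,i)\bar g(z)\otimes P(U_i)^{[t]}$. Replacing $P(U_i)$ by $P(z)$ changes it by at most
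$$2L\sum_{z,i}\pi(z,i)\|\bar g(z)\|_1\big(\|z-U_i^{[l]}\|+2^{-l}\big)\le4L\operatorname{cost}(\pi)+2L\sigma2^{-l}.$$
The result of this replacement is $\sum_u\nu_U(u)g(u)\otimes P(u^{[l]})^{[t]}$, which is within $2L\sigma2^{-l}$ of $\theta$.

*Fluctuation.* The $h_i$ lie in the span of the $\bar g(z)$, which has dimension $r\le\min\{\dim V,2^{pl}\}$. By John's ellipsoid theorem, this space has a Euclidean norm with $|h|\le\|h\|_1\le\sqrt r\,|h|$. Also $\|h_i\|_1\le2$ and $\sum_i\|h_i\|_1\le N\sigma$, so $\sum_i|h_i|^2\le2N\sigma$.

Let $\rho_{iy}$ be the conditional probability that $Y_i^{[t]}=y$. Independence and Cauchy–Schwarz give
$$\sum_y\mathbb E\Big\|\frac1N\sum_ih_i\big(\mathbf 1\{Y_i^{[t]}=y\}-\rho_{iy}\big)\Big\|_1\le\frac{\sqrt r}N\sum_y\Big(\sum_i|h_i|^2\rho_{iy}\Big)^{1/2}\le\sqrt{\frac{2\sigma r\,2^{mt}}N}.$$
Adding the bias and the fluctuation proves the lemma. ∎

### 3.4 Proof of Proposition 6

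**Roots.** If $p=0$, let $\hat\xi_t$ be the product of $\nu^{[t]}$ and the empirical law of $Y^{[t]}$. By (2), the total error is at most
$$\sum_{t\le J}2^{-t}\min\{2,\sqrt{2^{mt}/N}\}.\tag{6}$$
This is $O(n^{-1/2})$ for $m=1$, $O(Jn^{-1/2})$ for $m=2$, and $O(n^{-1/m})$ for $m\ge3$. So it is $O(\varepsilon)$ unless $m=\beta=2$. In that case the node has type I, and the bound is $O(J\varepsilon)$.

Now let $p\ge1$. Whenever we use Lemma 5 or the empirical measure at level $t$, the sampling law is $\lambda_{1:k}^{[t]}$. The resulting terms $2^{-t}\|\xi_t-\lambda_{1:k}^{[t]}\|_1$ sum to at most $C(\Delta+1/n)$ by (5), and we omit them below.

**Levels $t>T$.** Take $\hat\xi_t=0$. These levels contribute at most $2\varepsilon$.

**Levels $T/2\le t\le T$.** Here $2^{mt}\le n$. Choose an integer $0\le l\le J$ with $2^{-l}\asymp(2^{mt}/n)^{1/(p+2)}$. Apply Lemma 5 with $\zeta=0$ and
$$V=\{(\nu\otimes Q)^{[t]}:Q\text{ is a signed kernel depending only on }u^{[l]}\}.$$
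We have $\dim V\le2^{pl+mt}$ and $\operatorname{dist}(\xi_t,V)\le2L2^{-l}$. Level $t$ therefore contributes at most $Ce_t$, where $e_t=2^{-t}(2^{mt}/n)^{1/(p+2)}$. This is geometric in $t$, and by (4),
$$e_T=\varepsilon\,2^{(m-\beta)T/(p+2)}\le\varepsilon,\qquad e_{T/2}=\varepsilon\,2^{(p+m+2-2\beta)T/(2p+4)}\le\varepsilon.$$
If $m\ne p+2$, the ratio is not 1, so the sum is $O(\varepsilon)$. If $m=p+2<\beta$, every term is smaller than $\varepsilon$ by a power of $n$, and the sum is again $O(\varepsilon)$. Otherwise the node has type I, and the sum is $O(J\varepsilon)$.

**Levels $t<T/2$ with $t\le2\log_2J$.** Use the empirical measure. With $d=\sum_jd_j$, these levels contribute at most $CJ^dn^{-1/2}$ by (2). This is $O(\varepsilon)$ if $\gamma>0$. If $\gamma=0$, then $p=m=1$, the node has type II, and $d\le2K$.

**Levels $2\log_2J<t<T/2$.** Put $\gamma'=p(q-1)/(p+q)$, and choose a constant $\tau$ as follows.

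- If $p=q$, the node has type II and $\gamma'=\gamma$. Set $\tau=0$.
- If $p<q$, then $0<\gamma'<\gamma$. Fix $0<\tau\le1/(4q^2)$ with $\gamma'(1+2\tau)<\gamma$.

Write $a=T/2-t>0$ and define
$$s_0=\lfloor(1-\tau)(1-1/q)a\rfloor,\qquad b_s=\max\{0,\lceil(2+\tau)a-(1-\tau)s\rceil\},\qquad l_s=t+b_s.$$
For $s>s_0$ we have $b_s\le(1+1/q+3\tau)a+1$, and hence
$$l_s\le(1+1/q+3\tau)T/2+1\le J.$$
If $p\ge2$, then
$$(p-2)(1+1/q+3\tau)\le q-1-2/q+3\tau q\le2\gamma.$$
Together with (4), this shows that for every $p\ge1$,
$$\eta_{l_s}\le\Delta+CJ\varepsilon.\tag{7}$$

Let $v_u^s$ be a nearest point to $v_u$ in the space $V_s$ of Lemma 7, and put $g_s(u)=v_u^s-v_u^{s-1}\in V_s$. Then
$$\|g_s(u)\|_1\le2\operatorname{dist}(v_u,V_{s-1})\le2,\qquad\sum_u\nu_U(u)\|g_s(u)\|_1\le Cw_s2^{-s}.$$
Let $\theta_s$ and $\hat\theta_s$ be given by Lemma 8 with $g=g_s$ and $l=l_s$. Since $\xi_t=\sum_u\nu_U(u)\,v_u\otimes P(u)^{[t]}$, telescoping gives
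$$\xi_t-\sum_{s_0<s\le KJ}\theta_s\in V:=V_{s_0}\otimes\mathbb R^{2^{mt}}.$$
Apply Lemma 5 with this $V$ and $\zeta=\sum_{s_0<s\le KJ}\hat\theta_s$. Level $t$ contributes at most
$$C2^{-t}\Big(\sqrt{\dim V/n}+\sum_{s_0<s\le KJ}\mathbb E\|\hat\theta_s-\theta_s\|_1\Big).$$
There are four kinds of term. We bound them up to constants, using two consequences of (4):
$$2^{-t}\,2^{(p+m)t/2}n^{-1/2}\le\varepsilon2^{-\gamma a},\qquad2^{-2t}=\varepsilon2^{2a}.$$

*(i) Transport terms.* By (7), their total over all $t$ and $s$ is at most
$$\sum_{t>2\log_2J}2^{-t}KJ(\Delta+CJ\varepsilon)\le C(\Delta+\varepsilon).$$

*(ii) The dimension term.* Since $qs_0/2\le(1-\tau)\gamma a$, it is at most
$$\varepsilon w_{s_0}2^{-\gamma a+qs_0/2}\le\varepsilon(1+a)^K2^{-\tau\gamma a}.$$

*(iii) Bias terms.* The term with index $s$ is at most
$$2^{-t}w_s2^{-s-l_s}=\varepsilon w_s2^{2a-s-b_s}\le\varepsilon w_s2^{-\tau(a+s)}.$$

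*(iv) Fluctuation terms.* The term with index $s$ is at most
$$\varepsilon w_s\,2^{-\gamma a}\,2^{(\min\{qs,\,pb_s\}-s)/2}.$$
If $b_s=0$, this equals $\varepsilon w_s2^{-\gamma a-s/2}$. If $b_s>0$, then $s\le3a$ and $s+b_s\le(2+4\tau)a+1$. Bounding the minimum by a weighted average gives
$$\min\{qs,pb_s\}-s\le\frac{p+1}{p+q}\,qs+\frac{q-1}{p+q}\,pb_s-s=\gamma'(s+b_s).$$
So in this case the term is at most $C\varepsilon w_s2^{-(\gamma-\gamma'(1+2\tau))a}$, and only indices $s\le3a$ occur.

If $\tau>0$, the bounds in (ii)–(iv) are summable over $a$ and $s$, with total $O(\varepsilon)$. If $\tau=0$, the node has type II, and there are $O(J^2)$ terms, each $O(J^K\varepsilon)$. Their total is $O(J^{2K}\varepsilon)$ because $K\ge2$. This proves Proposition 6. ∎

## 4. The upper bound in Theorem 2

Now $\mu\in\mathcal Q_{\rm bi}$, and $\gamma>0$ because $D\ge3$. We keep the induction of Section 3.1. By (5), it suffices to find an admissible $\hat P$ with
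$$\mathbb E\|\nu\otimes(\hat P-\bar P)\|_*\le C(\Delta+\varepsilon).\tag{8}$$
For roots, use the empirical marginal and (6).

For other nodes, let $\rho$ be the law of $(U,Y)^{[J]}$ and let $\rho_N$ be its empirical measure. Put $t_0=\lceil T/2\rceil$. Following the local product construction of [2], define
$$\rho'=\sum_{A,B}\rho(A\times B)\,\rho_U(\cdot|A)\otimes\rho_Y(\cdot|B),\qquad\hat\rho=\sum_{A,B}\rho_N(A\times B)\,\nu_U(\cdot|A)\otimes\rho_{N,Y}(\cdot|B).$$
The sums run over level-$t_0$ cubes. Conditioning on a null cube gives the point mass at its lower corner.

We first show that $\|\rho-\rho'\|_1\le C2^{-t_0}$. Let $S_U$ be the Markov operator that resamples $U$ from $\rho_U$ within its cube. By the forward condition, $\rho$ is within $C2^{-t_0}$ of the $S_U$-invariant measure $\rho_U(u)\bar P(u^{[t_0]},y)$. Hence $\|\rho-\rho S_U\|_1\le C2^{-t_0}$. The Lipschitz condition on the law of $U$ given $Y$ gives the same bound for the analogous operator $S_Y$. The claim follows because $\rho'=\rho S_US_Y$ and Markov operators contract $\|\cdot\|_1$.

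For $t\le t_0$ we have $\hat\rho^{[t]}=\rho_N^{[t]}$. For $t>t_0$, the elementary inequality $\sum_A\alpha(A)\|\alpha(\cdot|A)-\alpha'(\cdot|A)\|_1\le2\|\alpha-\alpha'\|_1$ gives
$$\|(\hat\rho-\rho')^{[t]}\|_1\le\|(\rho_N-\rho)^{[t_0]}\|_1+2\|(\nu_U-\rho_U)^{[t]}\|_1+2\|(\rho_{N,Y}-\rho_Y)^{[t]}\|_1.$$
Summing with (2), (4) and (6), we obtain
$$\mathbb E\|\hat\rho-\rho\|_*\le C\Big(n^{-1/2}\sum_{t\le t_0}2^{\gamma t}+2^{-2t_0}+\Delta+\varepsilon\Big)\le C(\Delta+\varepsilon).$$

Let $\hat P$ minimize $\|\nu_U\otimes Q-\hat\rho\|_*$ over admissible $Q$. Comparing with $\bar P$ and using (5) gives (8) with $\nu_U$ in place of $\nu$. By Lemma 4, it also holds with $\rho_U$.

The other backward condition shows that $\lambda_{1:k-1}$ is within $C/n$, in $\|\cdot\|_1$, of $\rho_U\otimes Q'$ for an admissible kernel $Q'$. Appending $Q'$ and using Lemma 4 gives (8) with $\lambda_{1:k-1}$ in place of $\nu$. A final application of Lemma 4 gives (8) itself. ∎

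## 5. The upper bounds in Theorem 3

In this section we use the unrounded data. For $H=2^{-t_0}\le1$, let $W_H$ be the transport distance with cost $\min\{\|x-x'\|,H\}$. It equals $W$ when $H=1$. Its dual functions can be taken bounded by $H$, so the proof of (1) gives
$$W_H(\alpha,\alpha')\le\sum_{t\ge t_0}2^{-t}\|(\alpha-\alpha')^{[t]}\|_1.$$
By (2), the expected $W_H$ distance between the empirical measure of $j$ independent points in $[0,1]^m$ and its mean is at most $C\omega_m(j)$, where
$$\omega_1(j)=\sqrt{H/j},\qquad\omega_2(j)=j^{-1/2}\log(2j),\qquad\omega_m(j)=j^{-1/m}\quad(m\ge3).$$

Use $K$ batches again. Let $\hat P_k(u)$ be the empirical law of the responses of the $j=j_k$ nearest neighbours of $u$ among $U_1,\dots,U_N$, with ties broken by index. Such kernel estimators are studied in [3]. For roots, use the whole batch. Put $\hat\mu=\prod_k\hat P_k$.

Let $r(u)$ be the distance from $u$ to its $j$th nearest neighbour. For a fresh copy $U$,
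$$\mathbb E\,r(U)\le C(j/N)^{1/p}.\tag{9}$$
To see this, use exchangeability of the $N+1$ points. A point whose $j$th neighbour is farther than $\delta$ lies in a $\delta$-grid cube containing at most $j$ points. Thus $\mathbb P(r(U)>\delta)\le j\lceil1/\delta\rceil^p/N$, which integrates to (9) for $p\ge2$. For $p=1$, bound each point's neighbour distance by the length of a block of $j+1$ consecutive points containing it. Each gap is counted at most $2j$ times, which again gives (9).

Let $\nu=\prod_{i<k}\hat P_i$, and let $\mu_{1:k}$ be the law of the first $k$ nodes. Gluing couplings gives
$$W_H(\nu\otimes\hat P_k,\mu_{1:k})\le CW_H(\nu,\mu_{1:k-1})+\int W_H(\hat P_k(u),P_k(u))\,\nu_U(du).$$
Given the earlier batches and the $U_i$, the integrand has expectation at most $C\min\{r(u),H\}+C\omega_m(j)$. The function $r$ is 1-Lipschitz, so
$$\int\min\{r,H\}\,d\nu_U\le\int r\,d\mu_U+W_H(\nu,\mu_{1:k-1}).$$
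This step replaces the collider assumption. Induction and (9) now yield
$$\mathbb E\,W_H(\hat\mu,\mu)\le C\sum_k\big((j_k/N)^{1/p_k}+\omega_{d_k}(j_k)\big),\tag{10}$$
where the first term is omitted for roots.

**Part (a).** Take $H=1$ and $j_k=\lceil N^{\bar d_k/(p_k+\bar d_k)}\rceil$, with $\bar d_k=\max\{2,d_k\}$. The $k$th summand in (10) is $O(n^{-1/(p_k+\bar d_k)})$, with an extra factor $\log n$ if $d_k=2$. This gives the stated bound.

**Part (b).** Choose a dyadic $H$ with
$$H\le n^{-1/(3K-4)}<2H,\qquad\text{and put}\qquad h=H^{K-1}.\tag{11}$$
Take $j_k=\lceil Nh\rceil$ for $k\ge2$. Then (10) gives
$$\mathbb E\,W_H(\hat\mu,\mu)\le C\big(h+\sqrt{H/(nh)}\big)\le Ch.$$

It remains to control the scales above $H$. Let $S$ round each coordinate independently to an adjacent multiple of $H$, preserving its mean. If $f$ is 1-Lipschitz, then $Sf$ is its multilinear interpolant. So $f-Sf$ is $(K+1)$-Lipschitz and bounded by $H$. Consequently
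$$W(\alpha,\alpha')\le W(\alpha S,\alpha'S)+(K+1)W_H(\alpha,\alpha').\tag{12}$$
Let $\mu_n$ be the empirical measure. Then $\mu_nS$ is the conditional mean of the empirical measure of a sample from $\mu S$. Convexity, (1) and (2) give, since $K\ge3$,
$$\mathbb E\,W(\mu_nS,\mu S)\le\sum_{t\ge1}2^{-t}\sqrt{\min\{2^t,2/H\}^K/n}\le CH^{1-K/2}n^{-1/2}\le Ch.$$
Let $\tilde\mu$ minimize $W(\alpha S,\mu_nS)+W_H(\alpha,\hat\mu)$ over probability measures $\alpha$. Comparing with $\alpha=\mu$ and applying (12) gives $\mathbb E\,W(\tilde\mu,\mu)\le Ch$. ∎

## 6. Lower bounds

We use Assouad's lemma in the following form [10, Theorem 2.12]. Suppose experiments are indexed by $\{\pm1\}^M$, and neighbouring experiments have Kullback–Leibler divergence at most 8. Then every estimator of the index has worst-case expected Hamming error at least $cM$, for an absolute constant $c>0$.

**Lemma 9.** Let $\mu_0$ be a probability measure. Let $g_1,\dots,g_M$ have $\mu_0$-mean zero and satisfy $|g_i|\le1$, with the sets $\{g_i\ne0\}$ disjoint and of measure at most $1/M$. Suppose there are functions $f_i$ such that $\sum_i\theta_if_i$ is 1-Lipschitz for all signs $\theta$, and
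$$\int f_ig_j\,d\mu_0=\frac bM\,\mathbf 1\{i=j\}.$$
If $0<a\le1/2$ and $na^2\le M$, then the family $\mu_\theta=(1+a\sum_i\theta_ig_i)\mu_0$ has minimax risk at least $cab$.

*Proof.* Testing against $\sum_i\theta_if_i$ gives $W(\mu_\theta,\mu_{\theta'})\ge2ab\operatorname{Ham}(\theta,\theta')/M$. Neighbouring laws have $\chi^2$-divergence at most $8a^2/M$, so their $n$-fold products have Kullback–Leibler divergence at most 8. Project any estimator to a nearest $\mu_\theta$ and apply Assouad's lemma. ∎

**The bump family.** This is the usual construction from density estimation; compare [8]. Let $\mu_0$ be Lebesgue measure. Select $r$ coordinates: either those of node $k$, or those of $k$ and its parents. Fix a nonzero Lipschitz function $\psi$ on $\mathbb R^r$, supported in $[0,1]^r$, with $|\psi|\le1$ and with zero integral along one fixed coordinate of node $k$.

For $1/h\in\mathbb N$, let the $g_i$ be the rescaled copies of $\psi$ on the $M=h^{-r}$ grid cubes, and let $f_i=chg_i$. Lemma 9 applies with $b\asymp h$. Each $\mu_\theta$ factorizes along $G$: node $k$ has conditional density $1+aF$, where $F=\sum_i\theta_ig_i$, and all other kernels are uniform. The function $F$ is $(C/h)$-Lipschitz. Below, $c_0>0$ is a sufficiently small constant.

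**Theorems 1 and 2.** Take a node attaining $D$, with $r=D$, $1/h=\lceil n^{1/(D+2)}\rceil$ and $a=c_0h$. The joint density and all its marginal densities lie in $[1/2,3/2]$ and are $Cc_0$-Lipschitz. So all conditional densities are $Cc_0$-Lipschitz, and $\mu_\theta\in\mathcal Q_{\rm bi}$. Lemma 9 gives the lower bound $cn^{-2/(D+2)}$.

With $r=d_k$, the nodes are independent, so again $\mu_\theta\in\mathcal Q_{\rm bi}$. The choice $1/h=\lceil n^{1/d_k}\rceil$, $a=1/2$ gives $cn^{-1/d_k}$. The choice $h=1$, $a=n^{-1/2}$ gives $cn^{-1/2}$. Together these prove $R_n(\mathcal Q_{\rm bi})\ge cn^{-1/\beta}$.

**Theorem 3(a).** Take $r=D$, $1/h=\lceil n^{1/D}\rceil$ and $a=c_0$. For each $u$, the function $F(u,\cdot)$ integrates to zero on every grid cube. From a 1-Lipschitz function $\varphi$ we may therefore subtract its value at the centre of each cube. This gives
$$a\Big|\int\varphi(y)\big(F(u,y)-F(u',y)\big)\,dy\Big|\le a\cdot h\cdot\frac Ch\|u-u'\|.\tag{13}$$
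Hence $\mu_\theta\in\mathcal Q_W$, and Lemma 9 gives the lower bound $cn^{-1/D}$.

**Theorem 3(b).** The chain will store its history in its fine digits. Take $H$ and $h$ from (11). Let $B_1,\dots,B_{K-1}$ be independent and uniform on $\{0,2H,\dots,1-2H\}$. Under $\mu_0$, set
$$X_1=B_1,\qquad X_j=B_j+HX_{j-1}\quad(2\le j<K),$$
and let $X_K$ be independent and uniform on $[0,1]$. These kernels are $H$-Lipschitz in $W$, and $H\le L$ for large $n$.

The number $X_{K-1}/h$ is the integer with base-$(1/H)$ digits $B_j/H$. So $X_{K-1}$ is uniform on an $h$-separated set $\Sigma$ of size $(2H)^{1-K}$. Each $w\in\Sigma$ determines the whole path $z(w)=(X_1,\dots,X_{K-1})$. Distinct paths are at distance at least $2H$, as one sees at the first index where their $B_j$ differ.

Let $\psi_i$, $1\le i\le1/H$, be the one-dimensional mean-zero bumps on the grid intervals of length $H$. For $w\in\Sigma$, define
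$$g_{w,i}(x)=\big(1-2|x_{K-1}-w|/h\big)_+\psi_i(x_K),\qquad f_{w,i}(x)=c\big(H-\|x_{1:K-1}-z(w)\|\big)_+\psi_i(x_K).$$
By the two separation properties, the hypotheses on the functions in Lemma 9 hold with $M=2^{1-K}H^{-K}$ and $b\asymp H$.

Take $a=c_0h/H$. Only the last kernel is perturbed. The argument for (13) bounds its Wasserstein-Lipschitz constant by $CaH/h=Cc_0$, so $\mu_\theta\in\mathcal Q_W$. Finally,
$$na^2=c_0^2\,nH^{2K-4}\le c_0^2H^{-K}\le M.$$
Lemma 9 gives $R_n(\mathcal Q_W)\ge caH\asymp n^{-(K-1)/(3K-4)}$. ∎
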